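\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\renewcommand{\thesection}{\Roman{section}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\one}{\mathds{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\hk}{\hat{\kappa}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\title{Spin alignment beyond integer orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a mixture of $n$-qudit states, each of which is arbitrary on a subset of the qudits and equal to a fixed state $Q$ on every other qudit. The spin alignment problem asks whether the mixture is least dispersed when all free qudits point along one maximal eigenvector of $Q$. This aligned choice is known to maximize the Schatten norms of integer order, although it does not majorize its competitors. We prove that it maximizes the Schatten $p$-norm for every real $p\geq 3n-2$, with no restriction on the dimension, on $Q$, on the weights or on the free states. For $n\geq3$ qubits, $p\geq 2n-4$ is enough. Together with a recent theorem of Mitra, this settles every R\'enyi order for three qubits. We also prove optimality for the von Neumann entropy and all R\'enyi entropies of order at most two, for every $n$, in two situations. In the first, the weights are arbitrary and the free states belong to a class containing all stabilizer, phase and valence-bond states. In the second, the free states are arbitrary and the subsets satisfy a degeneracy condition, which holds for the vertices and edges of any tree and of the cubic lattice. The unrestricted conjecture for the von Neumann entropy remains open.
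\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

A mixture of signals is more dispersed when its components are easier to tell apart. If the components may be rotated freely, then Fan's majorization relation identifies the least dispersed mixture, and the answer is the same for every measure of dispersion. The situation changes when the components must respect a tensor product structure. It may then be impossible to order all their eigenvectors in the same way, and the optimal choice can depend on the measure. One has to find out which measures still favor the choice with the largest overlaps.

The spin alignment problem is the basic instance of this question. Leditzky, Leung, Siddhu, Smith and Smolin \cite{LLSSS} met it while studying the coherent information of platypus channels. Given a qudit state $Q$ with maximal eigenvector $\ket{1}$ and a probability measure $\mu$ on the subsets of $[n]$, the problem is to compare
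\begin{align}
\label{eq:kappa}
\kappa=\sum_{I\subseteq[n]}\mu_I\,\rho_I\otimes Q^{\otimes I^c}
\quad\text{and}\quad
\hk=\sum_{I\subseteq[n]}\mu_I\,\proj{1}^{\otimes I}\otimes Q^{\otimes I^c},
\end{align}
where the $\rho_I$ are arbitrary states. They conjectured that $\hk$ has the smaller von Neumann entropy. Alhejji and Knill \cite{AK} proposed that $\hk$ even majorizes $\kappa$. They proved this for classical $\rho_I$, and for two summands when $Q$ is proportional to a projector. Without any restriction on $\mu$, $Q$ or the $\rho_I$, they proved
\begin{align}
\label{eq:schatten}
\|\kappa\|_p\leq\|\hk\|_p
\end{align}
for integer $p$. The first of their open problems concerns non-integer $p$. Alhejji \cite{Alhejji} later proved majorization for $n=2$, but it fails from $n=3$ on.

\begin{example}
\label{ex:three}
Take three qubits, $Q=\one/2$, and $\mu$ uniform on the three pairs. The nonzero eigenvalues of $\hk$ are $1/2,1/6,1/6,1/6$. Song and Chen \cite{SongChen} found states for which the three largest eigenvalues of $\kappa$ sum to more than $5/6$. Alhejji and Kelson-Packer \cite{AKP} showed that this can happen even for product states.
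\end{example}

A proof of Eq.~\ref{eq:schatten} must therefore use more than convexity. The closest earlier work in this direction is by Mitra \cite{Mitra}. He proved that $\hk$ minimizes the R\'enyi entropies of orders $0\leq\alpha\leq2$ for $n=3$, and more generally when each qudit lies in at most three proper subsets of positive weight. His proof compares shifted determinants, as Song, Wang, Tomamichel and Fang \cite{SWTF} did for depolarizing channels. He also treats all orders in the setting of Ex.~\ref{ex:three}. His paper records an earlier formal proof for three qubits, and a result of Tripodo \cite{Tripodo} on the von Neumann entropy for qubits and product measures $\mu$. To our knowledge, the unrestricted problem has not been solved at any non-integer order $p>1$ for $n\geq4$, nor at any non-integer order $p>2$ for $n=3$.

We prove the following.
\begin{enumerate}
\item Eq.~\ref{eq:schatten} holds for every real $p\geq3n-2$, for all dimensions and all $Q$, $\mu$ and $\rho_I$ (Thm.~\ref{thm:real}). Thus, for each $n$, only a bounded interval of orders is left open. The theorem covers every function with sufficiently many nonnegative derivatives, and $n$ may be replaced by a combinatorial parameter of $\mu$ that we call its height.
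\item For $n\geq3$ qubits, or for maximally mixed $Q$, the threshold drops to $2n-4$ (Thm.~\ref{thm:flat}). This completes the problem for three qubits at all R\'enyi orders.
\item For every $n$, $Q$ and $\mu$, the aligned choice is optimal at orders $0\leq\alpha\leq2$ among \emph{balanced} states (Thm.~\ref{thm:balanced}). These include the classical states treated in \cite{AK}, and also stabilizer states and other highly entangled states.
\item For arbitrary states, the same orders are settled when the support of $\mu$ is \emph{3-degenerate} (Thm.~\ref{thm:degenerate}). This includes Mitra's families and allows a qudit to lie in arbitrarily many subsets.
\end{enumerate}

The proof for integer $p$ in \cite{AK} expands $\kappa^p$ into products of summands and bounds each product. For other $p$ there is no such expansion. We instead keep track of the set of qudits on which the summands used so far are free, and expand only in summands that enlarge this set. The others are handled by functional calculus. The set can grow at most $n$ times, so the expansion ends, and it uses only finitely many derivatives of the objective function. The first step is the usual divided-difference perturbation formula \cite{BS}. The organization by growing sets resembles the Weinberg--van Winter expansion of many-body scattering theory \cite{RS}.

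Sec.~\ref{sec:prelim} collects the facts we use, and Sec.~\ref{sec:problem} fixes the setting and defines the height. Sec.~\ref{sec:results} contains the theorems. Sec.~\ref{sec:conclusion} lists what remains open. The three technical lemmas are proved in Apps.~\ref{app:A}, \ref{app:B} and \ref{app:C}.

\section{Mathematical preliminaries}
\label{sec:prelim}

All spaces are finite dimensional. For $I\subseteq[n]=\{1,\ldots,n\}$ we write $\cH_I=(\mathbb{C}^d)^{\otimes I}$, with $\cH_\emptyset=\mathbb{C}$. Tensor factors are placed according to their labels. The Schatten $p$-norm is $\|X\|_p=(\tr|X|^p)^{1/p}$, and $\|X\|$ is the operator norm. The R\'enyi entropy of a state is $S_\alpha(\rho)=(1-\alpha)^{-1}\log\tr\rho^\alpha$, extended to $\alpha=0,1,\infty$ by limits. In particular, $S_1$ is the von Neumann entropy. For $p>1$, maximizing $\|\cdot\|_p$ is the same as minimizing $S_p$.

We use the following estimate, which is the inductive step of the overlap lemma of Alhejji and Knill.

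\begin{lem}[{\cite[Lem.~A.2]{AK}}]
\label{lem:overlap}
Let $K,J\subseteq[n]$. Let $Y$, $Z$, $M$ and $N$ be operators on $\cH_K$, $\cH_J$, $\cH_{J\setminus K}$ and $\cH_{K\setminus J}$, respectively. Then, on $\cH_{K\cup J}$,
\begin{align}
\|(Y\otimes M)(Z\otimes N)\|_1\leq\|Y\|_1\,\|M\|\,\|Z\|_1\,\|N\|.
\end{align}
\end{lem}

For $t>0$ and $X\geq0$, put $F_t(X)=\log\det(t\one+X)$. The function $\log\det$ is increasing and concave on positive definite operators, and inversion reverses their order \cite{Bhatia}. For $M>0$ and any $W$ of compatible size, Sylvester's identity gives
\begin{align}
\label{eq:sylvester}
\det(M+WW^*)=\det(M)\det(\one+W^*M^{-1}W).
\end{align}
The passage from determinants to entropies is standard; see \cite{SWTF,Mitra}.

\begin{lem}
\label{lem:det}
Let $\rho$ and $\sigma$ be states on the same space. If $F_t(\rho)\geq F_t(\sigma)$ for all $t>0$, then $S_\alpha(\rho)\geq S_\alpha(\sigma)$ for all $0\leq\alpha\leq2$.
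\end{lem}
\begin{proof}
By a change of scale in $t$, there are constants $c_\alpha>0$ such that for $y\geq0$,
\begin{align*}
c_\alpha y^\alpha&=\int_0^\infty\log(1+y/t)\,t^{\alpha-1}\,dt &&(0<\alpha<1),\\
c_\alpha y^\alpha&=\int_0^\infty\big(y/t-\log(1+y/t)\big)\,t^{\alpha-1}\,dt &&(1<\alpha<2).
\end{align*}
Sum over the eigenvalues and use $\tr\rho=\tr\sigma$. This gives $\tr\rho^\alpha\geq\tr\sigma^\alpha$ in the first range and the reverse inequality in the second. The orders $0$, $1$ and $2$ follow by limits.
\end{proof}

Finally, every complex square matrix of trace zero is unitarily similar to a matrix with zero diagonal \cite{Fillmore}.

\section{Alignment operators and their height}
\label{sec:problem}

Fix a state $Q=\sum_{a=1}^dq_a\proj{a}$ with $q_1\geq\cdots\geq q_d\geq0$. For a string $x\in[d]^I$ we write $q_x=\prod_{j\in I}q_{x_j}$, so that $Q^{\otimes I}\ket{x}=q_x\ket{x}$. The string of ones on $I$ is denoted by $\mathbf{1}_I$.

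\begin{definition}[Alignment operator]
Given weights $\mu_I\geq0$ and states $\rho_I$ on $\cH_I$, the operator $\kappa$ in Eq.~\ref{eq:kappa} is an \emph{alignment operator}, and $\hk$ is its \emph{aligned version}.
\end{definition}

We do not require the weights to sum to one, except when speaking of entropies. The aligned version depends only on the weights, and $\tr\kappa=\tr\hk$. It is diagonal, with eigenvalues
\begin{align}
\label{eq:m}
m(x)=\sum_{I:\;x_I=\mathbf{1}_I}\mu_I\,q_{x_{I^c}},\qquad x\in[d]^n.
\end{align}
Bounding each summand by its norm gives, as in \cite[Prop.~IV.1]{AK},
\begin{align}
\label{eq:top}
0\leq\kappa\leq m(\mathbf{1}_{[n]})\,\one.
\end{align}

\begin{definition}[Height]
For $K\subseteq[n]$, let $h(K)$ be the largest $r\geq0$ for which there are sets $I_1,\ldots,I_r\in\supp\mu$ with
\begin{align}
I_k\not\subseteq K\cup I_1\cup\cdots\cup I_{k-1}\qquad(1\leq k\leq r).
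\end{align}
The \emph{height} of $\mu$ is $h=h(\emptyset)$.
\end{definition}

Directly from the definition,
\begin{align}
\label{eq:height}
h(K)\leq n-|K|,\qquad h(K\cup J)\leq h(K)-1\quad\text{if }J\in\supp\mu\text{ and }J\not\subseteq K.
\end{align}
These numbers do not depend on $\mu_\emptyset$, and they do not increase when the support shrinks. If $h=0$ then $\kappa=\hk$, so we take $h\geq1$ in the statements below.

\section{Results}
\label{sec:results}

\subsection*{A. Schatten norms of real order}

We prove a stronger inequality, in which an arbitrary operator $Y$ is inserted on a set $K$ of qudits. We call $Y$ the \emph{anchor}. The remaining qudits carry eigenvalues of $Q$, and we allow the test function to depend on them. For a function $G(w,y)$ on $[0,\infty)^2$ and an operator $Y$ on $\cH_K$, define
\begin{align}
\Lambda_K(Y,G)&=\sum_{x\in[d]^{K^c}}\tr\big[(Y\otimes\proj{x})\,G(q_x,\kappa)\big],\\
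\hat\Lambda_K(G)&=\sum_{x\in[d]^{K^c}}G\big(q_x,m(\mathbf{1}_K,x)\big).
\end{align}
Here $G(q_x,\kappa)$ is the function $G(q_x,\cdot)$ applied to $\kappa$. The second quantity is the value of the first when $\kappa=\hk$ and $Y=\proj{1}^{\otimes K}$. Let $\cG_k$ be the cone of smooth functions $G$ whose partial derivatives of total order $0,1,\ldots,k$ are all nonnegative.

\begin{lem}[The anchor lemma]
\label{lem:anchor}
For every alignment operator, every $K\subseteq[n]$, every operator $Y$ on $\cH_K$ and every $G\in\cG_{3h(K)+1}$,
\begin{align}
|\Lambda_K(Y,G)|\leq\|Y\|_1\,\hat\Lambda_K(G).
\end{align}
\end{lem}

The proof is in App.~\ref{app:A}.

\begin{thm}
\label{thm:real}
Let $d$, $Q$, $\mu$ and the states $\rho_I$ be arbitrary, and let $h$ be the height of $\mu$. If $f$ is smooth on $[0,\infty)$ and $f^{(k)}\geq0$ for $2\leq k\leq3h-1$, then
\begin{align}
\tr f(\kappa)\leq\tr f(\hk).
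\end{align}
Consequently, $\|\kappa\|_p\leq\|\hk\|_p$ for every real $p\geq3h-2$, and in particular for every real $p\geq3n-2$.
\end{thm}
\begin{proof}
Adding a linear function to $f$ changes both sides equally. Since $f$ is convex, we may thus assume $f'\geq0$. Then $G(w,y)=wf'(y)$ belongs to $\cG_{3h-2}$.

For $s\in[0,1]$, let $\kappa_s$ and $\hk_s$ be obtained by multiplying every weight other than $\mu_\emptyset$ by $s$. We have $\kappa_0=\hk_0$. With $\Lambda$ and $\hat\Lambda$ evaluated for these operators,
\begin{align}
\frac{d}{ds}\tr f(\kappa_s)&=\sum_{I\neq\emptyset}\mu_I\tr\big[(\rho_I\otimes Q^{\otimes I^c})f'(\kappa_s)\big]=\sum_{I\neq\emptyset}\mu_I\,\Lambda_I(\rho_I,G),\\
\frac{d}{ds}\tr f(\hk_s)&=\sum_{I\neq\emptyset}\mu_I\,\hat\Lambda_I(G).
\end{align}
Every nonempty $I\in\supp\mu$ has $3h(I)+1\leq3h-2$ by Eq.~\ref{eq:height}. By Lem.~\ref{lem:anchor}, the first derivative is at most the second. Integrating over $s$ proves the trace inequality.

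For $\varepsilon>0$, the $k$th derivative of $(y+\varepsilon)^p$ is nonnegative whenever $p\geq k-1$. Apply the inequality to this function and let $\varepsilon\to0$.
\end{proof}

Integer powers have nonnegative derivatives of every order. Hence Thm.~\ref{thm:real} also contains the theorem of \cite{AK} on integer orders.

\subsection*{B. Qubits and maximally mixed $Q$}

If $Q=\one/d$, the dependence of $G$ on its first argument is not needed. This saves one derivative each time the anchor grows. A further saving at the last step comes from an inequality for two projectors. We write $\hat P_K=\proj{1}^{\otimes K}\otimes\one$ and use the convention $y^0=1$.

\begin{lem}
\label{lem:flat}
Let $Q=\one/d$. For every $K\subseteq[n]$, every operator $Y$ on $\cH_K$ and every real $\gamma\geq\max(0,2h(K)-1)$,
\begin{align}
\label{eq:flat}
\big|\tr[(Y\otimes\one)\kappa^\gamma]\big|\leq\|Y\|_1\,\tr[\hat P_K\hk^\gamma].
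\end{align}
\end{lem}

The proof is in App.~\ref{app:B}.

\begin{thm}
\label{thm:flat}
Let $\mu$ and the states $\rho_I$ be arbitrary, and let $p\geq1$ be real. Then $\|\kappa\|_p\leq\|\hk\|_p$ in each of the following cases:
\begin{enumerate}
\item[(i)] $Q=\one/d$ and $p\geq2h-2$;
\item[(ii)] $Q=\one/d$ and $p\geq2n-4$;
\item[(iii)] $d=2$, $Q$ is arbitrary and $p\geq2n-4$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $p>1$. For (i), use the path $\kappa_s$ from the preceding proof. Then
\begin{align}
\label{eq:der}
\frac{d}{ds}\tr\kappa_s^p=p\sum_{I\neq\emptyset}\mu_I\,d^{-|I^c|}\tr\big[(\rho_I\otimes\one)\kappa_s^{p-1}\big].
\end{align}
For each nonempty $I\in\supp\mu$ we have $2h(I)-1\leq2h-3\leq p-1$. Lem.~\ref{lem:flat} bounds each term by its aligned counterpart, and we integrate.

For (ii), convexity allows us to take all $\rho_I$ pure. This time, multiply only the weights with $|I|\geq2$ by $s$. At $s=0$ only the empty set and the singletons remain, so $\kappa_0$ and $\hk_0$ are related by a product of one-qudit unitaries. The sum in Eq.~\ref{eq:der} now runs over $|I|\geq2$. For these sets $2h(I)-1\leq2n-5\leq p-1$, and Lem.~\ref{lem:flat} applies again.

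For (iii), we use the reduction in \cite[Prop.~IV.2]{AK}. Substitute $Q=2q_2(\one/2)+(q_1-q_2)\proj{1}$ into Eq.~\ref{eq:kappa} and expand. This writes $\kappa$ as an alignment operator for the fixed state $\one/2$, with new weights, whose aligned version is still $\hk$. Now apply (ii).
\end{proof}

\begin{cor}
For three qubits and any $Q$, and for three qudits and $Q=\one/d$, we have $S_\alpha(\kappa)\geq S_\alpha(\hk)$ for every $\alpha\in[0,\infty]$.
\end{cor}
\begin{proof}
Orders $\alpha\geq2$ follow from Thm.~\ref{thm:flat}. Orders $\alpha\leq2$ are \cite[Thm.~1]{Mitra}, which is also the case $n=3$ of Thm.~\ref{thm:degenerate} below.
\end{proof}

The thresholds need not grow with the number of qudits.

\begin{cor}
Suppose that every nonempty $I\in\supp\mu$ has $|I^c|\leq k$, where $k\geq1$. For every $n$, Eq.~\ref{eq:schatten} holds for all real $p\geq3k+1$. If $Q=\one/d$, it holds for all real $p\geq2k$.
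\end{cor}
\begin{proof}
The height is at most $k+1$.
\end{proof}

\subsection*{C. Removing one qudit}

We turn to orders at most two. By Lem.~\ref{lem:det}, it suffices to prove the \emph{determinant inequality}
\begin{align}
\label{eq:detineq}
F_t(\kappa)\geq F_t(\hk)\qquad\text{for all }t>0.
\end{align}
We do so by removing qudits one at a time.

\begin{lem}
\label{lem:onesite}
Let $\mathcal{K}$ be an inner product space, and let $B\geq0$ act on $\mathcal{K}$. On $\mathbb{C}^d\otimes\mathcal{K}$, let $C\geq0$ and let $S=\sum_i\proj{\alpha_i}\otimes S_i$, with unit vectors $\ket{\alpha_i}$ and operators $S_i\geq0$. Let $(\ket{u_k})_{k=1}^d$ be an orthonormal basis, and put $C_k=\bra{u_k}C\ket{u_k}$. If $\pi$ is a probability vector with $C_k=0$ whenever $\pi_k=0$, then
\begin{align}
\label{eq:onesite}
F_t(Q\otimes B+S+C)\geq\sum_{a=2}^dF_t(q_aB)+\sum_{k:\,\pi_k>0}\pi_k\,F_t\Big(q_1B+\sum_iS_i+\frac{C_k}{\pi_k}\Big).
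\end{align}
\end{lem}

The proof is in App.~\ref{app:C}. For $S=0$ it is an averaged form of the computation in \cite[Lem.~3]{Mitra}. What we add is that the separable part $S$ can be carried along at no cost, and that it places no condition on the basis.

To apply the lemma, write $\kappa=Q\otimes B+S+C$, where the first factor is qudit $1$. The operator $Q\otimes B$ collects the sets that do not contain $1$. We split the other summands into positive pieces of the form $\tau\otimes Q^{\otimes I^c}$, with $\tau$ acting on $\cH_I$. Pieces that are separable between qudit $1$ and the rest may go into $S$, and the others go into $C$. We call the basis $(\ket{u_k})_k$ \emph{blind} if there is one probability vector $\pi$ such that
\begin{align}
\label{eq:blind}
\tr\bra{u_k}\tau\ket{u_k}=\pi_k\tr\tau
\end{align}
for every $k$ and every piece $\tau$ in $C$. In words, measuring qudit $1$ in this basis reveals nothing about which piece of $C$ was prepared.

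Suppose that the basis is blind. Each argument of $F_t$ on the right of Eq.~\ref{eq:onesite} is then an alignment operator on the qudits $2,\ldots,n$. We call these operators the \emph{descendants} of $\kappa$. For $I\subseteq\{2,\ldots,n\}$, the weight of $I$ is $q_a\mu_I$ in the first sum. In the second sum it is $q_1\mu_I+\mu_{I\cup\{1\}}$, for every $k$. These are exactly the weights of the diagonal blocks $\bra{a}\hk\ket{a}$, $a\geq2$, and $\bra{1}\hk\ket{1}$. Since $F_t(\hk)$ is the sum of $F_t$ over its $d$ blocks, we have proved the following.

\begin{cor}
\label{cor:blind}
If the basis is blind and all descendants of $\kappa$ satisfy Eq.~\ref{eq:detineq}, then so does $\kappa$.
\end{cor}

The summand with $I=[n]$ never matters. This observation is from \cite[Sec.~4]{Mitra}, and we repeat the short argument.

\begin{lem}
\label{lem:full}
If Eq.~\ref{eq:detineq} holds for $\kappa'=\kappa-\mu_{[n]}\rho_{[n]}$, then it holds for $\kappa$.
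\end{lem}
\begin{proof}
Let $m'$ be the eigenvalue of the aligned version of $\kappa'$ at $\mathbf{1}_{[n]}$. By Eqs.~\ref{eq:sylvester} and \ref{eq:top}, and because $\det(\one+X)\geq1+\tr X$ for $X\geq0$,
\begin{align}
\frac{\det(t\one+\kappa)}{\det(t\one+\kappa')}\geq1+\mu_{[n]}\tr\big[\rho_{[n]}(t\one+\kappa')^{-1}\big]\geq1+\frac{\mu_{[n]}}{t+m'}.
\end{align}
The last expression equals the corresponding ratio for the aligned versions.
\end{proof}

\subsection*{D. Balanced states}

Fix a reference orthonormal basis $(\ket{b_{j,k}})_{k=1}^d$ for each qudit $j$. These bases need not be related to $Q$.

\begin{definition}[Balanced vectors]
Every scalar is balanced. For nonempty $I$ with least element $j$, a vector $\ket{\psi}\in\cH_I$ is \emph{balanced} if one of the following holds.
\begin{enumerate}
\item[(a)] $\ket{\psi}=\ket{\alpha}\otimes\ket{\phi}$, where $\ket{\alpha}$ is any unit vector of qudit $j$ and $\ket{\phi}$ is balanced.
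\item[(b)] The $d$ vectors $\langle b_{j,k}|\psi\rangle\in\cH_{I\setminus\{j\}}$ are balanced and have equal norms.
\end{enumerate}
A state is balanced if it is a mixture of projectors onto balanced vectors.
\end{definition}

\begin{example}
Induction on $|I|$ shows that the following vectors are balanced.
\begin{enumerate}
\item Product vectors, by (a). More generally, a tensor product of balanced vectors on disjoint sets is balanced, since it inherits (a) or (b) from the factor containing its first qudit.
\item Phase vectors, whose amplitudes in the reference basis all have the same modulus. They satisfy (b). They include graph and hypergraph states, and they form a family of half the real dimension of the space of pure states.
\item For prime $d$, vectors whose amplitudes have constant modulus on an affine subspace of $\mathbb{F}_d^I$ and vanish elsewhere. Either the first coordinate is constant on the subspace, which gives (a), or it cuts the subspace into $d$ affine subspaces of equal size, which gives (b). All stabilizer states have this form \cite{DD,HDD}.
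\item Valence-bond vectors, that is, products of maximally entangled pairs and one-qudit vectors. A maximally entangled pair satisfies (b) in every basis. The pairing and the states of the pairs may thus depend on $I$ arbitrarily.
\end{enumerate}
\end{example}

\begin{thm}
\label{thm:balanced}
Let $n$, $d$, $Q$ and $\mu$ be arbitrary. If $\rho_I$ is balanced for every proper subset $I$ in $\supp\mu$, then Eq.~\ref{eq:detineq} holds. Hence $S_\alpha(\kappa)\geq S_\alpha(\hk)$ for $0\leq\alpha\leq2$, including the von Neumann entropy.
\end{thm}
\begin{proof}
We use induction on $n$. For $n=0$ the two operators are the same scalar. For $n\geq1$, Lem.~\ref{lem:full} lets us assume $\mu_{[n]}=0$. For each $I$ containing $1$, write $\mu_I\rho_I$ as a sum of pieces $\proj{\psi}$ with $\ket{\psi}$ balanced. Put the pieces of type (a) into $S$ and the others into $C$. The reference basis of qudit $1$ is blind, with $\pi_k=1/d$.

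In a descendant, a piece of type (a) becomes $\proj{\phi}$. A piece of type (b) becomes $d\,\langle b_{1,k}|\psi\rangle\langle\psi|b_{1,k}\rangle$. The states on sets not containing $1$ are unchanged. All free states of the descendants are therefore balanced, and Cor.~\ref{cor:blind} completes the induction.
\end{proof}

\begin{remark}
The conclusion cannot be strengthened to majorization, because the product states in Ex.~\ref{ex:three} are balanced.
\end{remark}

\subsection*{E. Degenerate families of subsets}

We now allow arbitrary states and restrict the support of $\mu$. A subset will count against a qudit only through its part on the qudits that have not yet been removed.

\begin{definition}
A family of subsets of $[n]$ is \emph{3-degenerate} if the qudits can be numbered so that, for every $j$, the collection
\begin{align}
\big\{I\cap\{j,\ldots,n\}\;:\;I\text{ is in the family and }j\in I\big\}
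\end{align}
has at most three distinct members other than $\{j\}$ and $\{j,\ldots,n\}$.
\end{definition}

\begin{thm}
\label{thm:degenerate}
If $\supp\mu$ is 3-degenerate, then Eq.~\ref{eq:detineq} holds for all $d$, $Q$ and $\rho_I$. Hence $S_\alpha(\kappa)\geq S_\alpha(\hk)$ for $0\leq\alpha\leq2$, including the von Neumann entropy.
\end{thm}
\begin{proof}
We again use induction on $n$ and assume $\mu_{[n]}=0$. Put the summand of $\{1\}$ into $S$. At most three other sets of the support contain $1$, and their summands form $C$. If there are none, every basis is blind. Otherwise, let $\sigma_1,\sigma_2,\sigma_3$ be the marginals of their states on qudit $1$, with repetitions if necessary. The matrix $(\sigma_1-\sigma_2)+i(\sigma_1-\sigma_3)$ has trace zero, so it has zero diagonal in some orthonormal basis. Taking real and imaginary parts shows that the three marginals have the same diagonal in that basis. The basis is therefore blind.

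The support of each descendant is contained in $\{I\setminus\{1\}:I\in\supp\mu\}$. For $j\geq2$, deleting qudit $1$ does not change the intersections with $\{j,\ldots,n\}$. The descendants thus have 3-degenerate supports, and Cor.~\ref{cor:blind} completes the induction.
\end{proof}

The number three arises here for the same reason as in \cite{Mitra}, whose Cor.~4 is a special case. The following families are not covered by that corollary.

\begin{example}
Take the empty set, the full set, all singletons, and the edges of a graph whose vertices can be ordered so that each has at most three later neighbors. This family is 3-degenerate. The condition holds for all trees, whatever their degrees, and for all triangle-free planar graphs. In lexicographic order, it also holds for finite parts of the square, triangular and cubic lattices. By comparison, when all singletons are present, \cite[Cor.~4]{Mitra} allows only disjoint unions of paths and cycles. Another 3-degenerate family consists of all intervals of length at most four in $[n]$.
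\end{example}

\section{Concluding remarks}
\label{sec:conclusion}

For each number of qudits, the aligned choice maximizes the Schatten norms of all orders outside a bounded interval. It also minimizes the von Neumann entropy for broad classes of entangled states and of weights. We have not proved the unrestricted entropy conjecture of \cite{LLSSS}. The following problems mark where the two methods stop.

\begin{enumerate}
\item (\textbf{A threshold independent of $n$}) Does Eq.~\ref{eq:schatten} hold for all $p\geq2$ and all $n$? Our proof spends a fixed number of derivatives each time the anchor grows, and we have no reason to think that the resulting thresholds are sharp. For four qubits, the orders above two that remain are the non-integers in $(2,4)$.

\item (\textbf{The number of derivatives}) For a given height $h$, what is the least $r$ such that $\tr f(\kappa)\leq\tr f(\hk)$ whenever $f^{(2)},\ldots,f^{(r)}$ are nonnegative? Thm.~\ref{thm:real} gives $r\leq3h-1$. Ex.~\ref{ex:three} shows that $r\geq3$ already for $h=2$.

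\item (\textbf{Qudits without a blind basis}) Four states of a qubit need not have the same diagonal in any basis. Lem.~\ref{lem:onesite} remains valid in that case, but the weights of the descendants depend on the outcome $k$. Can the resulting loss always be recovered from the other qudits? A positive answer would prove the entropy conjecture.
\end{enumerate}

\appendix
\section{The anchor lemma}
\label{app:A}

\begin{proof}[Proof of Lem.~\ref{lem:anchor}]
We use induction on $h(K)$. Separate the summands according to whether their sets lie in $K$:
\begin{align}
\label{eq:split}
\kappa=A\otimes Q^{\otimes K^c}+V,\qquad
A=\sum_{I\subseteq K}\mu_I\,\rho_I\otimes Q^{\otimes K\setminus I},\qquad
V=\sum_{J\not\subseteq K}\mu_J\,\rho_J\otimes Q^{\otimes J^c}.
\end{align}
By Eq.~\ref{eq:top}, $0\leq A\leq a\one$, where $a=\sum_{I\subseteq K}\mu_Iq_1^{|K\setminus I|}$. Let $A=\sum_\lambda\lambda E_\lambda$ be its spectral decomposition. For each $J\in\supp\mu$ with $J\not\subseteq K$, we abbreviate
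\begin{align}
L=K\cup J,\qquad D=J\setminus K,\qquad b=q_1^{|D|}.
\end{align}

\emph{Step 1: expansion.} For each $\lambda$ and each $x\in[d]^{K^c}$, functional calculus for $\kappa$ gives
\begin{align}
\label{eq:taylor}
G(q_x,\kappa)=G(q_x,\lambda q_x)\one+(\kappa-\lambda q_x\one)\int_0^1(\partial_2G)\big(q_x,\theta\lambda q_x\one+(1-\theta)\kappa\big)\,d\theta,
\end{align}
where $\partial_2$ is the derivative in the second argument. By Eq.~\ref{eq:split},
\begin{align}
(E_\lambda\otimes\proj{x})(\kappa-\lambda q_x\one)=(E_\lambda\otimes\proj{x})V.
\end{align}
Multiply Eq.~\ref{eq:taylor} on the left by $YE_\lambda\otimes\proj{x}$, take the trace, and sum over $\lambda$ and $x$. In the term of $V$ indexed by $J$, write $x=(u,z)$ with $u\in[d]^D$ and $z\in[d]^{L^c}$. Then $q_x=q_uq_z$, and the factor $Q^{\otimes L^c}$ of that term contributes $q_z$. We obtain
\begin{align}
\label{eq:expansion}
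\Lambda_K(Y,G)=\sum_x\tr\big[Y\,G(q_x,q_xA)\big]+\sum_{J\not\subseteq K}\mu_J\sum_{\lambda,u}\Lambda_L\big(Y_{\lambda,u},G_{\lambda,q_u}\big),
\end{align}
where
\begin{align}
Y_{\lambda,u}&=(YE_\lambda\otimes\proj{u})\,(\rho_J\otimes Q^{\otimes K\setminus J}),\\
G_{\lambda,v}(w,y)&=w\int_0^1(\partial_2G)\big(vw,\theta\lambda vw+(1-\theta)y\big)\,d\theta.
\end{align}
Now apply the same identity to $\hk$ and $Y=\proj{1}^{\otimes K}$. Only $\lambda=a$ and $u=\mathbf{1}_D$ contribute, and it becomes
\begin{align}
\label{eq:expansionhat}
\hat\Lambda_K(G)=\sum_xG(q_x,q_xa)+\sum_{J\not\subseteq K}\mu_J\,q_1^{|K\setminus J|}\,\hat\Lambda_L(G_{a,b}).
\end{align}
We compare Eqs.~\ref{eq:expansion} and \ref{eq:expansionhat} term by term. Since $G$ is nonnegative and nondecreasing in its second argument,
\begin{align}
\label{eq:first}
\big|\tr[Y\,G(q_x,q_xA)]\big|\leq\|Y\|_1\,G(q_x,q_xa).
\end{align}
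If $h(K)=0$ there are no other terms, which proves the base case. From now on, let $k=3h(K)+1\geq4$ and fix $J$.

\emph{Step 2: separation of variables.} The two arguments of $\partial_2G$ in the definition of $G_{\lambda,v}(w,y)$ are polynomials in $\lambda,v,w,y$ with nonnegative coefficients. By the chain and product rules, every partial derivative of $G_{\lambda,v}(w,y)$ in these four variables, of total order at most $k-1$, is nonnegative on $[0,\infty)^4$. As functions of $(w,y)$, therefore,
\begin{align}
\label{eq:pieces}
G_{0,0},\qquad\partial_sG_{s,0},\qquad\partial_rG_{0,r},\qquad\partial_s\partial_rG_{s,r}
\end{align}
all belong to $\cG_{k-3}$ for $s,r\geq0$. For $\lambda\in[0,a]$ and $v\in[0,b]$, the fundamental theorem of calculus gives
\begin{align}
G_{\lambda,v}={}&G_{0,0}+\int_0^a1_{s<\lambda}\,\partial_sG_{s,0}\,ds+\int_0^b1_{r<v}\,\partial_rG_{0,r}\,dr\nonumber\\
&+\int_0^a\!\!\int_0^b1_{s<\lambda}\,1_{r<v}\,\partial_s\partial_rG_{s,r}\,dr\,ds.
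\end{align}
Combine the four terms into one integral against a positive measure $d\omega$, with a unit point mass for the first term. This reads
\begin{align}
\label{eq:separated}
G_{\lambda,v}=\int\alpha_\omega(\lambda)\,\beta_\omega(v)\,H_\omega\,d\omega,\qquad G_{a,b}=\int H_\omega\,d\omega,
\end{align}
where $\alpha_\omega$ and $\beta_\omega$ take values in $\{0,1\}$, and $H_\omega\in\cG_{k-3}$ is one of the functions in Eq.~\ref{eq:pieces}.

\emph{Step 3: the new anchor.} The eigenvalues of $A$ lie in $[0,a]$, and the numbers $q_u$ lie in $[0,b]$. Since $\Lambda_L$ is bilinear, Eq.~\ref{eq:separated} gives
\begin{align}
\sum_{\lambda,u}\Lambda_L\big(Y_{\lambda,u},G_{\lambda,q_u}\big)=\int\Lambda_L(Y_\omega,H_\omega)\,d\omega,
\end{align}
where
\begin{align}
Y_\omega=\big(Y\alpha_\omega(A)\otimes\beta_\omega(Q^{\otimes D})\big)\big(\rho_J\otimes Q^{\otimes K\setminus J}\big).
\end{align}
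The operators $\alpha_\omega(A)$ and $\beta_\omega(Q^{\otimes D})$ are projectors. Hence Lem.~\ref{lem:overlap} gives $\|Y_\omega\|_1\leq q_1^{|K\setminus J|}\|Y\|_1$. By Eq.~\ref{eq:height}, $h(L)<h(K)$ and $3h(L)+1\leq k-3$, so the induction hypothesis applies to each $H_\omega$. Thus
\begin{align}
\Big|\sum_{\lambda,u}\Lambda_L\big(Y_{\lambda,u},G_{\lambda,q_u}\big)\Big|
\leq q_1^{|K\setminus J|}\|Y\|_1\int\hat\Lambda_L(H_\omega)\,d\omega
=q_1^{|K\setminus J|}\|Y\|_1\,\hat\Lambda_L(G_{a,b}).
\end{align}
Together with Eq.~\ref{eq:first}, this bounds the modulus of each term of Eq.~\ref{eq:expansion} by $\|Y\|_1$ times the corresponding term of Eq.~\ref{eq:expansionhat}.
\end{proof}

\section{The anchor lemma for maximally mixed $Q$}
\label{app:B}

We first prove the inequality for two projectors.

\begin{lem}
\label{lem:twoproj}
Let $P$ and $P'$ be projectors with $\|PP'\|_1\leq1$. If $0\leq r\leq1$ and $r\one\leq R\leq\one$, then
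\begin{align}
\tr(PP')-\tr(PRP'R)\leq1-r^2.
\end{align}
\end{lem}
\begin{proof}
Put $o=\tr(PP')=\|PP'\|_2^2$, so that $0\leq o\leq1$. The self-adjoint operator $T=(PP'+P'P)/2$ has trace $o$ and trace norm at most $1$. Its negative part $T_-$ therefore has trace at most $(1-o)/2$. With $T_+$ its positive part,
\begin{align}
\tr(RT)\geq r\tr T_+-\tr T_-\geq ro-\tfrac12(1-r)(1-o).
\end{align}
Expanding $\|PRP'-rPP'\|_2^2\geq0$ gives
\begin{align}
\tr(PRP'R)\geq2r\tr(RT)-r^2o\geq r^2o-r(1-r)(1-o).
\end{align}
The left side of the claim is thus at most $(1-r^2)o+r(1-r)(1-o)$. This is at most $1-r^2$, because $r(1-r)\leq1-r^2$.
\end{proof}

\begin{proof}[Proof of Lem.~\ref{lem:flat}]
Put $\nu_I=\mu_Id^{-|I^c|}$ and $P_I=\rho_I\otimes\one$. Write
\begin{align}
\kappa=A\otimes\one+V,\qquad V=\sum_{J\not\subseteq K}\nu_JP_J,
\end{align}
where now $A=\sum_{I\subseteq K}\nu_I\,\rho_I\otimes\one$ acts on $\cH_K$. We have $0\leq A\leq a\one$ with $a=\sum_{I\subseteq K}\nu_I$. For every $\gamma\geq0$,
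\begin{align}
\label{eq:flatbase}
\big|\tr[(Y\otimes\one)(A^\gamma\otimes\one)]\big|\leq\|Y\|_1\,d^{|K^c|}a^\gamma,
\end{align}
with equality for the aligned states and $Y=\proj{1}^{\otimes K}$. This proves the lemma when $h(K)=0$. We proceed by induction on $h(K)$, for all weights and states simultaneously. There are two cases.

\emph{Case 1: $\gamma\geq2$.} For $y\geq0$ and $0\leq\lambda\leq a$,
\begin{align}
y^\gamma=\lambda^\gamma+(y-\lambda)\Big[y^{\gamma-1}+\gamma(\gamma-1)\int_0^a\!\!\int_0^11_{s<\lambda}\,\theta\,\big(\theta s+(1-\theta)y\big)^{\gamma-2}d\theta\,ds\Big].
\end{align}
Indeed, the bracket equals $\gamma\int_0^1(\theta\lambda+(1-\theta)y)^{\gamma-1}d\theta$, as one sees by comparing the values at $\lambda=0$ and the derivatives in $\lambda$. Substitute $\kappa$ for $y$, multiply on the left by the spectral projector of $A\otimes\one$ at $\lambda$, and sum over $\lambda$. Let $E_{>s}$ be the spectral projector of $A$ for $(s,\infty)$, and put $\kappa_{s,\theta}=\theta s\one+(1-\theta)\kappa$. The result is
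\begin{align}
\label{eq:flatexp}
\kappa^\gamma=A^\gamma\otimes\one+V\kappa^{\gamma-1}+\gamma(\gamma-1)\int_0^a\!\!\int_0^1\theta\,(E_{>s}\otimes\one)\,V\,\kappa_{s,\theta}^{\gamma-2}\,d\theta\,ds.
\end{align}
Since $Q=\one/d$, the operator $\kappa_{s,\theta}$ is an alignment operator, with aligned version $\hk_{s,\theta}=\theta s\one+(1-\theta)\hk$. Its support contains no new nonempty set.

Fix $J\in\supp\mu$ with $J\not\subseteq K$, and put $L=K\cup J$. By Lem.~\ref{lem:overlap}, each of $(Y\otimes\one)P_J$ and $(YE_{>s}\otimes\one)P_J$ has the form $Y'\otimes\one$, with $Y'$ acting on $\cH_L$ and $\|Y'\|_1\leq\|Y\|_1$. Also, $\gamma-2\geq\max(0,2h(L)-1)$ by Eq.~\ref{eq:height}. Multiply Eq.~\ref{eq:flatexp} by $Y\otimes\one$ and take the trace. By Eq.~\ref{eq:flatbase} and the induction hypothesis, the modulus of the result is at most $\|Y\|_1$ times
\begin{align}
d^{|K^c|}a^\gamma+\sum_{J\not\subseteq K}\nu_J\Big(\tr[\hat P_{K\cup J}\hk^{\gamma-1}]+\gamma(\gamma-1)\int_0^a\!\!\int_0^1\theta\,\tr[\hat P_{K\cup J}\hk_{s,\theta}^{\gamma-2}]\,d\theta\,ds\Big).
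\end{align}
This expression equals $\tr[\hat P_K\hk^\gamma]$. To see this, apply Eq.~\ref{eq:flatexp} to $\hk$. In that case $\hat P_K(E_{>s}\otimes\one)=\hat P_K$ for $s<a$, and $\hat P_K\hat P_J=\hat P_{K\cup J}$.

\emph{Case 2: $\gamma<2$.} Then $h(K)=1$ and $\gamma\geq1$. By continuity, we may assume $1<\gamma<2$. Because $h(K)=1$, all sets $J\in\supp\mu$ with $J\not\subseteq K$ have the same union $L$ with $K$. The qudits outside $L$ contribute the same factor $d^{|L^c|}$ to both sides of Eq.~\ref{eq:flat}, so we may assume $L=[n]$. Since $\tr_{K^c}\kappa^\gamma$ is positive semi-definite, it suffices to take $Y=\proj{\phi}$ for a unit vector $\ket{\phi}$. Put $P=Y\otimes\one$.

For $s\in[0,1]$, let $\kappa_s=A\otimes\one+sV$ and $m_s=a+s\sum_{J\not\subseteq K}\nu_J$. Then $0\leq\kappa_s\leq m_s\one$. For a constant $c>0$ depending only on $\gamma$,
\begin{align}
y^\gamma=c\int_0^\infty\Big(\frac{y}{t}-1+\frac{t}{t+y}\Big)t^{\gamma-1}\,dt\qquad(y\geq0).
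\end{align}
With $R=t(t\one+\kappa_s)^{-1}$, differentiation gives
\begin{align}
\label{eq:resolvent}
\frac{d}{ds}\tr[P\kappa_s^\gamma]=c\sum_{J\not\subseteq K}\nu_J\int_0^\infty\big(\tr(PP_J)-\tr(PRP_JR)\big)\,t^{\gamma-2}\,dt.
\end{align}
Differentiating under the integral is justified because the bracket is $O(\min(1,1/t))$ uniformly in $s$.

Each $P_J$ is a convex combination of projectors $P'=\proj{\psi}\otimes\one$ with $\ket{\psi}\in\cH_J$. Since $K\cup J=[n]$, Lem.~\ref{lem:overlap} gives $\|PP'\|_1\leq1$. Moreover, $r\one\leq R\leq\one$ with $r=t/(t+m_s)$. By Lem.~\ref{lem:twoproj}, the bracket in Eq.~\ref{eq:resolvent} is at most $1-r^2$.

For the aligned states and $P=\hat P_K$, all the operators commute. The product $\hat P_K\hat P_J$ is the rank-one projector $\proj{1}^{\otimes[n]}$, on whose range $R$ equals $r$. The bracket then equals $1-r^2$. Hence the derivative in Eq.~\ref{eq:resolvent} is at most its aligned counterpart for every $s$. At $s=0$ the desired inequality is Eq.~\ref{eq:flatbase}, and integration gives it at $s=1$.
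\end{proof}

\section{The one-qudit determinant inequality}
\label{app:C}

\begin{proof}[Proof of Lem.~\ref{lem:onesite}]
Start with $M=t\one+Q\otimes B$ and $N=t\one+q_1B$. They satisfy
\begin{align}
\label{eq:invariant}
0<M\leq\one\otimes N,\qquad\log\det M\geq\sum_{a=2}^dF_t(q_aB)+\log\det N,
\end{align}
with equality in the second relation. We claim that both relations survive the replacement of $M$ by $M+\proj{\alpha_i}\otimes S_i$ and of $N$ by $N+S_i$. The first does because $\proj{\alpha_i}\leq\one$. For the second, $M^{-1}\geq\one\otimes N^{-1}$ and Eq.~\ref{eq:sylvester} give
\begin{align}
\frac{\det(M+\proj{\alpha_i}\otimes S_i)}{\det M}
&=\det\big(\one+S_i^{1/2}\bra{\alpha_i}M^{-1}\ket{\alpha_i}S_i^{1/2}\big)\nonumber\\
&\geq\det\big(\one+S_i^{1/2}N^{-1}S_i^{1/2}\big)=\frac{\det(N+S_i)}{\det N}.
\end{align}
After adding the terms of $S$ one by one, Eq.~\ref{eq:invariant} holds for
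\begin{align}
M=t\one+Q\otimes B+S,\qquad N=t\one+q_1B+\sum_iS_i.
\end{align}

It remains to add $C$. Put $W_k=(\bra{u_k}\otimes\one)C^{1/2}$. Then $W_kW_k^*=C_k$, so $W_k=0$ whenever $\pi_k=0$. The following sums run over the $k$ with $\pi_k>0$. By Eq.~\ref{eq:sylvester} and the monotonicity and concavity of $\log\det$,
\begin{align}
\log\frac{\det(M+C)}{\det M}
&\geq\log\det\big(\one+C^{1/2}(\one\otimes N^{-1})C^{1/2}\big)\nonumber\\
&=\log\det\Big(\sum_k\pi_k\big(\one+\pi_k^{-1}W_k^*N^{-1}W_k\big)\Big)\nonumber\\
&\geq\sum_k\pi_k\log\det\big(\one+\pi_k^{-1}W_k^*N^{-1}W_k\big)\nonumber\\
&=\sum_k\pi_k\log\det(N+C_k/\pi_k)-\log\det N.
\end{align}
Adding the second relation of Eq.~\ref{eq:invariant} gives Eq.~\ref{eq:onesite}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{LLSSS} F.~Leditzky, D.~Leung, V.~Siddhu, G.~Smith and J.~A.~Smolin, The platypus of the quantum channel zoo, IEEE Trans. Inf. Theory \textbf{69}, 3825 (2023).

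\bibitem{AK} M.~A.~Alhejji and E.~Knill, Towards a resolution of the spin alignment problem, Commun. Math. Phys. \textbf{405}, 119 (2024); arXiv:2307.06894.

\bibitem{Alhejji} M.~A.~Alhejji, Refining Ky Fan's majorization relation with linear programming, Ann. Henri Poincar\'e \textbf{27}, 909 (2026); arXiv:2410.18254.

\bibitem{SongChen} Z.~Song and L.~Chen, A counterexample to the strong spin alignment conjecture, arXiv:2603.25410.

\bibitem{AKP} M.~A.~Alhejji and C.~Kelson-Packer, A majorization relation for a sum of two tensor products of positive semidefinite operators, arXiv:2607.07913.

\bibitem{Mitra} S.~Mitra, Entropy minimization by spin alignment on three quantum systems, arXiv:2612.42933.

\bibitem{SWTF} Z.~Song, X.~Wang, M.~Tomamichel and K.~Fang, Approximate majorization and high-order capacity of quantum depolarizing channels, arXiv:2609.37240.

\bibitem{Tripodo} Tripodo, Coherent information of platypus channels: exact additivity and the one-qutrit-environment bound, Hexagon 2612.04149 (2026), as described in \cite{Mitra}.

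\bibitem{BS} M.~Sh.~Birman and M.~Solomyak, Double operator integrals in a Hilbert space, Integral Equations Operator Theory \textbf{47}, 131 (2003).

\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators} (Academic Press, 1978), Sec.~XIII.5.

\bibitem{Bhatia} R.~Bhatia, \emph{Matrix Analysis} (Springer, 1997).

\bibitem{Fillmore} P.~A.~Fillmore, On similarity and the diagonal of a matrix, Amer. Math. Monthly \textbf{76}, 167 (1969).

\bibitem{DD} J.~Dehaene and B.~De Moor, Clifford group, stabilizer states, and linear and quadratic operations over GF(2), Phys. Rev. A \textbf{68}, 042318 (2003).

\bibitem{HDD} E.~Hostens, J.~Dehaene and B.~De Moor, Stabilizer states and Clifford operations for systems of arbitrary dimensions and modular arithmetic, Phys. Rev. A \textbf{71}, 042315 (2005).

\end{thebibliography}
\end{document}
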